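\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title[A short construction of normalized concentrating solutions]
{A short construction of normalized concentrating solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pellacci, Pistoia, Vaira and Verzini found solutions $(\lambda,v)$ of
\[
-\Delta v+(V(x)+\lambda)v=v^p\ \text{ in }\Omega,\qquad v>0,\qquad \int_\Omega v^2\,dx=\rho,
\]
which concentrate at a critical point of the mean curvature of $\partial\Omega$, at the maximum point of the distance from $\partial\Omega$, or at a critical point of $V$. We derive their three theorems from one reduction, in which the mass fixes the length scale and the frequency is an unknown of the reduced problem. The proof uses only the decay and non-degeneracy of the ground state and standard elliptic theory. No result on singularly perturbed problems is quoted. For $p=1+\frac4N$ the two non-vanishing hypotheses of the original statements are not needed, and we obtain the logarithmic rate of interior concentration in every dimension.
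\end{abstract}

\maketitle

\section{Introduction}

Given $\rho>0$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$, we look for pairs $(\lambda,v)\in\R\times H^1(\Omega)$ such that
\begin{equation}\label{P}
\begin{cases}
-\Delta v+(V(x)+\lambda)v=v^p&\text{in }\Omega,\\
v>0,\qquad\displaystyle\int_\Omega v^2\,dx=\rho.
\end{cases}
\end{equation}
Either $\Omega\subset\R^N$ is smooth and bounded, $V\equiv0$, and $v$ satisfies a homogeneous Dirichlet or Neumann condition, or $\Omega=\R^N$ and $V$ is bounded.

\subsection{Motivations}

Problem \eqref{P} describes Schr\"odinger standing waves of given mass and, after a Hopf--Cole transformation, equilibria of quadratic ergodic Mean Field Games. For its variational theory see, for instance, \cite{J,NTV}.

The model case is $\Omega=\R^N$, $V\equiv0$. Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^p$. Then $U_\mu(y):=\mu^{\frac1{p-1}}U(\sqrt\mu\,y)$ solves the equation with $\lambda=\mu$, and
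\[
\int_{\R^N}U_\mu^2=2\sigma_0\mu^s,\qquad\text{where}\quad
2\sigma_0:=\int_{\R^N}U^2,\quad s:=\frac2{p-1}-\frac N2 .
\]
Thus the mass determines the frequency, except at the mass critical exponent $p=1+\frac4N$, where $s=0$.

Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} obtained solutions of \eqref{P} modelled on $U_\lambda$, with $\lambda$ large, in two stages. First they take a spike solution for each $\lambda$. On bounded domains this comes from the theory of singular perturbations \cite{Li,W97,NW,W98,GP}. Then they expand its mass and adjust $\lambda$. When $s=0$, the second stage requires the next term of the profile or, for interior spikes, boundary integral asymptotics and weighted pointwise bounds on the remainder. The adjustment also needs the mass to be continuous in $\lambda$. For systems on $\R^N$ such continuity is proved in \cite{HPTW} through a uniqueness argument. Our aim is a proof which needs none of these ingredients.

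\subsection{Main results}

We say that solutions $v_\rho$ of \eqref{P} \emph{concentrate} at $\xi_0\in\overline\Omega$ as $\rho\to\rho^*$ if
\begin{equation}\label{conc}
v_\rho(x)=\eps_\rho^{-\frac2{p-1}}\,(U+R_\rho)\Big(\frac{x-\xi_\rho}{\eps_\rho}\Big),
\qquad \eps_\rho\to0,\quad\xi_\rho\to\xi_0,\quad\|R_\rho\|_{H^1}\to0,
\end{equation}
the norm being taken on $(\Omega-\xi_\rho)/\eps_\rho$. There are three cases:
\begin{enumerate}
\item $\Omega$ is bounded, with Neumann conditions, and $\xi_0\in\partial\Omega$;
\item $\Omega$ is bounded, with Dirichlet or Neumann conditions, and $\xi_0\in\Omega$;
\item $\Omega=\R^N$.
\end{enumerate}
Let $H$ be the mean curvature of $\partial\Omega$, equal to $1$ for the unit ball, let $d$ be the distance from $\partial\Omega$, and set
\[
\gamma:=\frac1{N+1}\int_{\R^{N-1}}|y'|^2U'(|y'|)^2\,dy'>0,\qquad
\beta:=\frac1{2N}\int_{\R^N}|y|^2U^2\,dy>0 .
\]

\begin{theorem}\label{thB}
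In case (1), let $N\ge2$ and let $\xi_0$ be a non-degenerate critical point of $H$. Then \eqref{P} has solutions
\begin{itemize}
\item for all large $\rho$ if $p<1+\frac4N$, concentrating at $\xi_0$ as $\rho\to+\infty$;
\item for all small $\rho$ if $p>1+\frac4N$, concentrating at $\xi_0$ as $\rho\to0$;
\item for all $\rho$ near $\sigma_0$ with $(\sigma_0-\rho)H(\xi_0)>0$ if $p=1+\frac4N$, concentrating at $\xi_0$ as $\rho\to\sigma_0$.
\end{itemize}
In the first two regimes $\eps_\rho^{2s}\rho\to\sigma_0$, and in the third $\gamma H(\xi_0)\eps_\rho\sim\sigma_0-\rho$.
\end{theorem}

\begin{theorem}\label{thI}
In case (2), let $\xi_0$ be the maximum point of $d$, or any strict local maximum point. Then \eqref{P} has solutions
\begin{itemize}
\item for all large $\rho$ if $p<1+\frac4N$, concentrating at $\xi_0$ as $\rho\to+\infty$;
\item for all small $\rho$ if $p>1+\frac4N$, concentrating at $\xi_0$ as $\rho\to0$;
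\item for all $\rho$ near $2\sigma_0$, with $\rho<2\sigma_0$ (Dirichlet) or $\rho>2\sigma_0$ (Neumann), if $p=1+\frac4N$, concentrating at $\xi_0$ as $\rho\to2\sigma_0$.
\end{itemize}
In the first two regimes $\eps_\rho^{2s}\rho\to2\sigma_0$, and in the third $\eps_\rho\log|\rho-2\sigma_0|\to-2d(\xi_0)$. If $\xi_0$ is one of several global maximum points, the same holds with $d(\xi_\rho)\to\max d$ in place of $\xi_\rho\to\xi_0$.
\end{theorem}

\begin{theorem}\label{thS}
In case (3), let $V\in L^\infty(\R^N)$ be of class $C^2$ near a non-degenerate critical point $\xi_0$. Then \eqref{P} has solutions
\begin{itemize}
\item for all large $\rho$ if $p<1+\frac4N$, concentrating at $\xi_0$ as $\rho\to+\infty$;
\item for all small $\rho$ if $p>1+\frac4N$, concentrating at $\xi_0$ as $\rho\to0$;
\item for all $\rho$ near $2\sigma_0$ with $(2\sigma_0-\rho)\Delta V(\xi_0)>0$ if $p=1+\frac4N$, concentrating at $\xi_0$ as $\rho\to2\sigma_0$.
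\end{itemize}
In the first two regimes $\eps_\rho^{2s}\rho\to2\sigma_0$, and in the third $\beta\Delta V(\xi_0)\eps_\rho^4\sim2\sigma_0-\rho$.
\end{theorem}

These statements contain Theorems 1.1, 1.3 and 1.5 of \cite{PPVV}, and hence their corollaries on Mean Field Games. For $s=0$, cases (1) and (3) are treated there under the hypothesis that certain constants $\mathfrak n$ and $\mathfrak m$ do not vanish. These constants play no role in our proof, and we evaluate them in Remarks \ref{remn} and \ref{remm}. The critical rate in Theorem \ref{thI} is computed in \cite{PPVV} only for $N=1$.

We define a length $\eps$ by an explicit formula in $\rho$, write $\lambda=\mu\eps^{-2}$, and solve for $\mu$ and the centre of the spike together. No branch of solutions has to be followed. Three observations keep the estimates short.
\begin{itemize}
\item The constraints in the reduction do not depend on $\mu$, so the mass is \emph{exactly} twice the $\mu$-derivative of the reduced energy. In case (2) it is then enough to minimize, and the exponentially small correction of the mass is never expanded.
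\item For this minimization only the sign and the logarithm of the energy correction matter. Both are evident once the correction is written as a sum of two squared norms (Lemma \ref{energy}).
\item In cases (1) and (3) the reduced equations follow from testing with suitable functions, without correcting the profile. At the boundary we use a tangent vector field which is a rigid motion to first order (Lemma \ref{force}).
\end{itemize}

Several of the tools are borrowed. The reduction goes back to Floer and Weinstein \cite{FW}. See \cite{AM} for its use with an uncorrected boundary spike, and \cite{CPY} for its combination with Pohozaev identities. The curvature term in the energy is due to Ni and Takagi \cite{NT}. The projection used in Lemma \ref{energy}, and the size $e^{-2d/\eps}$ of the correction, come from \cite{NW,W96,W98}; other energy arguments which detect $d$ are in \cite{LN,dPF} and, for constrained minimizers, in \cite{YTZ}. The frequency is a variable of the functional in the work of Hirata and Tanaka \cite{HT}. The closest recent paper is by Guo, Li and Song \cite{GLS}. For a system on $\R^N$, $N\le3$, they find centres and frequencies by a joint degree argument, and compute the critical mass by testing with $\partial_\mu U_\mu$. Lemma \ref{mass} and Section \ref{secS} use the same two devices, and we claim no new idea there. Our contribution is the treatment of bounded domains, within a scheme common to all three cases.

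Section \ref{secR} sets up the reduction, which is proved in the Appendix. Theorems \ref{thB} and \ref{thI} are proved in Section \ref{secD}, and Theorem \ref{thS} in Section \ref{secS}.

\section{The reduced problem}\label{secR}

We use two classical facts about $U$ \cite{GNN,K,We,NT}.
\begin{itemize}
\item[(U1)] $U'(r)<0$ for $r>0$. As $r\to\infty$, $r^{\frac{N-1}2}e^rU(r)$ has a finite positive limit and $U'/U\to-1$. By the equation, every derivative of $U$ is then $\cO(U)$.
\item[(U2)] The kernel of $L:=-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$.
\end{itemize}

After a translation and a shift of $\lambda$, we may assume $\xi_0=0$ and $V(0)=0$. Put
\[
v(x)=\eps^{-\frac2{p-1}}u(x/\eps),\qquad\lambda=\mu\eps^{-2},\qquad\mu\in[\tfrac12,2],\qquad\Omega_\eps:=\Omega/\eps .
\]
Integrals with no indicated domain are over $\Omega_\eps$. On $H^1(\Omega_\eps)$ we use the product $\langle u,h\rangle=\int(\nabla u\cdot\nabla h+\mu uh)$ and its norm $\|\cdot\|$. Let $X$ be $H^1_0(\Omega_\eps)$ for the Dirichlet problem and $H^1(\Omega_\eps)$ otherwise. For $u\in H^1(\Omega_\eps)$ set
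\[
E(u):=\frac{|\nabla u|^2+\mu u^2}2-\frac{u_+^{p+1}}{p+1},\qquad
J(u):=\int E(u)+\frac{\eps^2}2\int V(\eps y)u^2 ,
\]
and regard $J'(u)$ as an element of $X^*$. For small $\eps$, nonzero critical points of $J$ in $X$ are positive: test with $u_-$ and apply the strong maximum principle. So we must find $u\in X$ with $J'(u)=0$ and $\int u^2=\eps^{2s}\rho$.

The Sobolev, trace and extension constants of $\Omega_\eps$ are bounded for $\eps\le1$. In particular, on bounded subsets of $H^1(\Omega_\eps)$,
\begin{equation}\label{holder}
\|J''(u)\|\le C,\qquad\|J''(u)-J''(\tilde u)\|\le C\|u-\tilde u\|^{\min\{1,p-1\}} .
\end{equation}

We look for $u$ near $W:=U_\mu(\cdot-q)$, and write $\dot W:=\partial_\mu W$ and $\xi:=\eps q$. In the three cases the centre ranges over the following sets:
\begin{enumerate}
\item $\xi$ lies in a small closed neighbourhood of $0$ in $\partial\Omega$;
\item $\xi$ lies in a compact set $K\subset\Omega$ containing $0$, with $d_0:=d(0)=\max_Kd>\max_{\partial K}d$;
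\item $|q|\le1$.
\end{enumerate}
At a strict local maximum point of $d$, we take for $K$ a small ball in which $0$ is the only maximum point. For the last assertion of Theorem \ref{thI} we take $K=\{x\in\Omega: d(x)\ge d_0/2\}$. \emph{All estimates below refer to $\eps\to0$ and are uniform in $(\mu,q)$.}

In case (1), let $k=N-1$ and let $\tau_1(\xi),\dots,\tau_k(\xi)$ be a smooth orthonormal tangent frame. Otherwise let $k=N$ and let $(\tau_i)$ be the canonical basis. We write $\partial_i$ for the derivative along $\tau_i$. Fix a nonzero radial function $0\le\chi\in C_c^\infty(B_1)$, and let
\[
Z_i(y):=-\tau_i\cdot(y-q)\,\chi(y-q),\qquad i=1,\dots,k .
\]
These functions do not depend on $\mu$. By symmetry and (U1), in cases (2) and (3) we have
\begin{equation}\label{orth}
\int Z_i\,\partial_jW=a(\mu)\delta_{ij},\qquad\int Z_iW=\int Z_i\dot W=0,
\end{equation}
with $a$ continuous and positive. In case (1) such identities hold on the tangent half-space at $q$, hence on $\Omega_\eps$ up to $\cO(\eps)$.

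The equation of $W$ and its $\mu$-derivative, $(-\Delta+\mu-pW^{p-1})\dot W=-W$, give
\begin{align*}
J'(W)h&=\int_{\partial\Omega_\eps}h\,\partial_\nu W+\eps^2\int V(\eps y)Wh,\\
J''(W)[\dot W,h]+\int Wh&=\int_{\partial\Omega_\eps}h\,\partial_\nu\dot W+\eps^2\int V(\eps y)\dot Wh .
\end{align*}
In case (1), $|(y-q)\cdot\nu|\le C\eps|y-q|^2$ on $\partial\Omega_\eps$, and $W$, $\dot W$ are radial about $q$. In case (2) the boundary terms are exponentially small. In case (3), $|V(x)|\le C|x|^2$. Therefore
\begin{equation}\label{res}
\|J'(W)\|_{X^*}+\|J''(W)\dot W+W\|_{X^*}=\cO(\kappa),\qquad
\kappa:=\begin{cases}\eps&\text{in cases (1), (2)},\\ \eps^4&\text{in case (3)}.\end{cases}
\end{equation}

\begin{proposition}\label{red}
For small $\eps$ there is a $C^1$ map $(\mu,q)\mapsto(u,c)\in X\times\R^k$ such that
\begin{equation}\label{proj}
J'(u)=\sum_{i=1}^kc_iZ_i,\qquad\int Z_iu=0\quad(i=1,\dots,k),
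\end{equation}
and $\|u-W\|+\|\partial_\mu u-\dot W\|=o(1)$. Moreover, if $z\in X$ and $\|z-W\|=o(1)$, then
\begin{equation}\label{apost}
\|u-z\|+|c|\le C\Big(\|J'(z)\|_{X^*}+\sum_i\Big|\int Z_iz\Big|\Big).
\end{equation}
\end{proposition}

From now on $(u,c)$ is this map, $w:=u-W$ and $M(\mu,q):=\int u^2$. Let $\sigma:=\sigma_0$ in case (1) and $\sigma:=2\sigma_0$ otherwise. The proposition gives
\begin{equation}\label{M0}
M=\sigma\mu^s+o(1),\qquad\partial_\mu M=\sigma s\mu^{s-1}+o(1).
\end{equation}
It remains to choose $\eps=\eps(\rho)$ and to solve
\begin{equation}\label{goal}
c(\mu,q)=0,\qquad M(\mu,q)=\eps^{2s}\rho,
\end{equation}
with $\mu\to1$ and $\xi\to0$. Then \eqref{conc} holds with $\eps_\rho=\eps/\sqrt\mu$ and $\xi_\rho=\xi$. When $s\ne0$ we always take
\begin{equation}\label{epsnc}
\eps:=(\sigma/\rho)^{\frac1{2s}},
\end{equation}
so that the mass equation is $M=\sigma$. This $\eps$ tends to $0$ as $\rho\to+\infty$ if $p<1+\frac4N$, and as $\rho\to0$ if $p>1+\frac4N$. When $s=0$ the mass equation is $M=\rho$ for every $\eps$, and we shall use the following formula.

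\begin{lemma}\label{mass}
In cases (1) and (3), $\|w\|+|c|=\cO(\kappa)$ and $M=2\,\dfrac{d}{d\mu}J(W)+o(\kappa)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{apost} with $z=W$. Test \eqref{proj} with $\dot W$. By \eqref{orth}, \eqref{holder} and \eqref{res},
\[
o(\kappa)=J'(u)\dot W=J'(W)\dot W+J''(W)[\dot W,w]+o(\kappa)=J'(W)\dot W-\int Ww+o(\kappa).
\]
Hence $M=\int W^2+2J'(W)\dot W+o(\kappa)$, which is the second claim.
\end{proof}

We shall also use a standard consequence of Brouwer's theorem.
\begin{itemize}
\item[(B)] Let continuous $\R^n$-valued maps $G_\eps$ converge uniformly near $x_0\in\R^n$ to a $C^1$ map $G$, with $G(x_0)=0$ and $DG(x_0)$ invertible. Then for small $\eps$ they have zeros $x_\eps\to x_0$.
\end{itemize}

\section{The problem on a bounded domain}\label{secD}

\subsection{Boundary concentration}

Given $\xi\in\partial\Omega$, we use Cartesian coordinates centred at $\xi$, with axes $\tau_1,\dots,\tau_{N-1},-\nu(\xi)$. Then $W=U_\mu$, and in a ball of fixed radius $\Omega=\{x_N>\psi(x')\}$, where $\psi(0)=0$ and $\nabla\psi(0)=0$. Since $(N-1)H=\Delta\psi+\cO(|x'|^2)$,
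\[
\Delta\psi(0)=(N-1)H(\xi),\qquad\partial_j\Delta\psi(0)=(N-1)\partial_jH(\xi).
\]

Let $g$ be smooth and radial, decaying exponentially with its derivatives, and put $[g]:=\frac12\int_{\R^{N-1}}|y'|^2g(y',0)\,dy'$. Then, for $j\le N-1$,
\begin{equation}\label{geo}
\int g=\frac12\int_{\R^N}g-\eps[g]H(\xi)+\cO(\eps^2),\qquad
\int\partial_jg=\eps^2[g]\,\partial_jH(\xi)+\cO(\eps^3).
\end{equation}
Indeed, let $\psi_\eps(y')=\psi(\eps y')/\eps$. By Fubini's theorem and the divergence theorem, the two integrals are equal, up to exponentially small terms, to
\[
\frac12\int_{\R^N}g-\int_{B'}\int_0^{\psi_\eps(y')}g\,dy_N\,dy'
\qquad\text{and}\qquad
\int_{B'}g(y',\psi_\eps(y'))\,(\partial_j\psi)(\eps y')\,dy',
\]
where $B'\subset\R^{N-1}$ is a ball about $0$ with radius of order $1/\eps$. As $g$ is even in $y_N$, replacing it by $g(y',0)$ in the integrals over $B'$ costs $\cO(\eps^3)$. Now expand $\psi$ and $\partial_j\psi$ to second order. Linear terms integrate to zero, while $\int_{\R^{N-1}}y_iy_l\,g=\frac{2[g]}{N-1}\delta_{il}$. This gives \eqref{geo}.

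We apply this to the energy density. For $\mu=1$ the radial equation gives $(E(U)-U'^2)'=\frac{N-1}rU'^2$. Multiplying by $r^{N+1}$ and integrating, we get $\int_0^\infty r^NE(U)\,dr=\frac2{N+1}\int_0^\infty r^NU'^2\,dr$. By scaling,
\begin{equation}\label{gamma}
[E(U_\mu)]=\gamma\mu^{s+\frac12}.
\end{equation}
Also, since $U_\mu$ solves the equation on $\R^N$,
\begin{equation}\label{I}
I(\mu):=\int_{\R^N}E(U_\mu)\qquad\text{satisfies}\qquad I'(\mu)=\sigma_0\mu^s .
\end{equation}
Thus Lemma \ref{mass} and \eqref{geo}, with $g=\frac d{d\mu}E(U_\mu)$, yield
\begin{equation}\label{MB}
M=\sigma_0\mu^s-(2s+1)\gamma\mu^{s-\frac12}H(\xi)\,\eps+o(\eps).
\end{equation}

\begin{lemma}\label{force}
In case (1), $a(\mu)c_j=\eps^2\gamma\mu^{s+\frac12}\partial_jH(\xi)+o(\eps^2)$ for $j=1,\dots,N-1$.
\end{lemma}

\begin{proof}
Define a vector field $Y=(Y',Y_N)$ by
\[
Y'(x)=\tau_j-x_N\nabla\partial_j\psi(0),\qquad Y_N(x)=Y'(x)\cdot\nabla\psi(x'),
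\]
and multiply it by a fixed cut-off function, supported in the coordinate ball and equal to $1$ near $0$. Then $Y$ is tangent to $\partial\Omega$, $Y(0)=\tau_j$, and $DY(0)$ is antisymmetric. Let $Y_\eps(y)=Y(\eps y)$. The symmetric part $S$ of $DY_\eps$ satisfies
\[
|S(y)|\le C\min\{\eps,\eps^2|y|\}.
\]
For $f\in C^2(\overline{\Omega_\eps})$, the divergence theorem and the tangency of $Y_\eps$ give
\[
P(f):=J'(f)[Y_\eps\cdot\nabla f]=\int\big(S\nabla f\cdot\nabla f+Y_\eps\cdot\nabla E(f)\big)
=\int\big(S\nabla f\cdot\nabla f-E(f)\tr S\big).
\]
This applies to $W$ and, by elliptic regularity, to $u$. Since $\|w\|=\cO(\eps)$,
\begin{align*}
|P(u)-P(W)|&\le C\int|S|\big(|\nabla W||\nabla w|+W|w|+|\nabla w|^2+w^2+|w|^{p+1}\big)\\
&\le C\big(\eps^2\|w\|+\eps\|w\|^2\big)=\cO(\eps^3).
\end{align*}
We now evaluate $P(u)$ and $P(W)$ from the definition. By \eqref{proj} and \eqref{orth},
\[
P(u)=\sum_ic_i\int Z_i\,Y_\eps\cdot\nabla u=a(\mu)c_j+o(|c|).
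\]
As $W$ is radial, $DY(0)y\cdot\nabla W=0$, so $\|Y_\eps\cdot\nabla W-\partial_jW\|=\cO(\eps^2)$. By \eqref{res}, \eqref{geo} and \eqref{gamma},
\[
P(W)=J'(W)\partial_jW+\cO(\eps^3)=\int\partial_jE(W)+\cO(\eps^3)=\eps^2\gamma\mu^{s+\frac12}\partial_jH(\xi)+\cO(\eps^3).
\]
Comparing these expressions for all $j$, we get first $|c|=\cO(\eps^2)$ and then the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{force}, $\hat c:=a(\mu)c/(\eps^2\gamma\mu^{s+\frac12})$ converges uniformly to $\nabla H(\xi)$. If $s\neq0$, take $\eps$ as in \eqref{epsnc}. Then, as functions of $(\mu,\xi)$,
\[
(M-\sigma_0,\ \hat c)\to\big(\sigma_0(\mu^s-1),\ \nabla H(\xi)\big).
\]
If $s=0$, take $\eps:=(\sigma_0-\rho)/(\gamma H(0))>0$. Then, by \eqref{MB},
\[
\Big(\frac{M-\rho}{\gamma\eps},\ \hat c\Big)\to\big(H(0)-\mu^{-\frac12}H(\xi),\ \nabla H(\xi)\big).
\]
Both limits have a non-degenerate zero at $(1,0)$, so (B) gives the required solution of \eqref{goal}.
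\end{proof}

\begin{remark}\label{remn}
Let $s=0$. The constant of \cite[Theorem 2.4]{PPVV} is
\[
\mathfrak n=\int_{\R^{N-1}}|y'|^2U^2-(N-1)\int_{\R^N_+}U\omega,
\]
where $\omega$ is such that $\zeta:=\omega+y_1y_N\partial_1U$ solves $L\zeta=0$ in $\R^N_+$, with $\partial_N\zeta=y_1\partial_1U$ on the boundary. We check that $\mathfrak n=\gamma$, which confirms the conjecture $\mathfrak n\ne0$ made there. Let $\dot U=\partial_\mu U_\mu|_{\mu=1}$. Green's formula and $L\dot U=-U$ give $\int_{\R^N_+}U\zeta=\int_{\R^{N-1}}\dot Uy_1\partial_1U$. Moreover $\int_{\R^N_+}Uy_1y_N\partial_1U=\int_{\R^N_+}y_1^2U\partial_NU=-\frac12\int_{\R^{N-1}}y_1^2U^2$. Hence, with $r=|y'|$,
\[
\mathfrak n=\int_{\R^{N-1}}\Big(\frac{r^2U^2}2-rU'\dot U\Big)
=\int_{\R^{N-1}}r^2\Big(\frac{U^2}2+U'\dot U'+(U-U^p)\dot U\Big),
\]
by an integration by parts and the radial equation. The last integral is $2\frac d{d\mu}[E(U_\mu)]$ at $\mu=1$, which equals $\gamma$ by \eqref{gamma}.
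\end{remark}

\subsection{Interior concentration}

In this subsection upper signs refer to Dirichlet conditions and lower signs to Neumann conditions. We work with the reduced energy $\Phi(\mu,q):=J(u)$. Differentiating the constraints in \eqref{proj} gives $\int Z_i\partial_\mu u=0$ and
\[
\int Z_i\,\partial_{q_j}u=\int u\,\partial_jZ_i=-\int Z_i\,\partial_ju=-a(\mu)\delta_{ij}+o(1).
\]
The last matrix is invertible. So the first equation in \eqref{proj} implies
\begin{equation}\label{var}
\partial_\mu\Phi=\tfrac12M,\qquad\qquad\nabla_q\Phi=0\ \Longrightarrow\ c=0 .
\end{equation}
We need only one estimate on $\Phi$. Recall that $I$ is defined in \eqref{I}.

\begin{lemma}\label{energy}
For small $\eps$ the function $\Gamma:=\pm(\Phi-I(\mu))$ is positive, and
\[
\eps\log\Gamma(\mu,q)=-2\sqrt\mu\,d(\xi)+o(1).
\]
\end{lemma}

\begin{proof}
Define $z\in X$ by $\langle z,h\rangle=\int W^ph$ for all $h\in X$, and set
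\[
\varphi:=W-z,\qquad T:=\int_{\R^N\setminus\Omega_\eps}\big(|\nabla W|^2+\mu W^2\big),\qquad\Theta:=T+\|\varphi\|^2 .
\]
We show that $\Theta$ has the stated size and that $\Gamma=(\frac12+o(1))\Theta$.

\emph{Step 1: the size of $\Theta$.} Let $\ell=d(\xi)/\eps$. By the exterior ball condition, $B_{\ell+2}(q)\setminus\Omega_\eps$ contains a unit ball. So (U1) gives $T\ge e^{-(2\sqrt\mu+o(1))\ell}$. Next, take $\eta\in C_c^\infty(B_\ell(q))$ equal to $1$ on $B_{\ell-1}(q)$ and bounded in $C^2$. Then $\eta W\in X$ and
\[
\langle z-\eta W,h\rangle=\int\big(W^p-(-\Delta+\mu)(\eta W)\big)h\qquad\text{for all }h\in X .
\]
The function multiplying $h$ is $\cO(W)$ and vanishes on $B_{\ell-1}(q)$. Therefore $\|z-\eta W\|^2$, as well as $\|W-\eta W\|^2$ and $T$, is at most $C\int_{|y-q|>\ell-1}W^2$. By (U1) again,
\[
\eps\log\Theta=-2\sqrt\mu\,d(\xi)+o(1).
\]

\emph{Step 2: $\Phi=J(z)+o(\Theta)$.} The functions $\varphi(\cdot+q)/\sqrt\Theta$ have norm at most $1$ and solve $-\Delta f+\mu f=0$ in $B_\ell$, where $\ell\to\infty$. Along any sequence of parameters with $\eps\to0$ and $\mu$ convergent, a local weak limit is an $H^1(\R^N)$ solution of such an equation, hence zero. By Rellich's theorem these functions tend to $0$ in $L^2_{\rm loc}$. Since $W$ decays,
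\begin{equation}\label{small}
\|W^{p-1}\varphi\|_{L^2}+\sum_i\Big|\int Z_i\varphi\Big|=o(\sqrt\Theta).
\end{equation}
By \eqref{holder}, $J'(z)=W^p-z_+^p=pW^{p-1}\varphi+o(\|\varphi\|)$ in $X^*$, and by \eqref{orth}, $\int Z_iz=-\int Z_i\varphi$. Both are $o(\sqrt\Theta)$. Thus \eqref{apost} gives $\|u-z\|=o(\sqrt\Theta)$, and
\[
J(u)-J(z)=J'(z)(u-z)+\cO(\|u-z\|^2)=o(\Theta).
\]

\emph{Step 3: the value of $J(z)$.} Let $b=\int_{\R^N}W^{p+1}$. Then
\[
I(\mu)=\Big(\frac12-\frac1{p+1}\Big)b,\qquad\|W\|^2=b-T,\qquad\int W^{p+1}=b+o(T).
\]
In the Dirichlet case $\varphi$ is orthogonal to $X$, so $\|z\|^2=\|W\|^2-\|\varphi\|^2$. In the Neumann case $W\in X$, so $\langle z,W\rangle=\int W^{p+1}$ and $\|z\|^2=2\int W^{p+1}-\|W\|^2+\|\varphi\|^2$. In both cases
\[
\|z\|^2=b\mp\Theta+o(\Theta).
\]
We expand the nonlinear term about $W$. Its second order term is $o(\Theta)$ by \eqref{small}, and $\int W^pz=\|z\|^2$. Hence
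\[
\int\frac{z_+^{p+1}}{p+1}=\int\frac{W^{p+1}}{p+1}+\int W^p(z-W)+o(\Theta)=\|z\|^2-\frac{p\,b}{p+1}+o(\Theta).
\]
It follows that $J(z)=\frac{p\,b}{p+1}-\frac12\|z\|^2+o(\Theta)=I(\mu)\pm\frac12\Theta+o(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thI} for $p\ne1+\frac4N$]
Take $\eps$ as in \eqref{epsnc}. By \eqref{M0}, for each $q$ the equation $M=2\sigma_0$ has exactly one solution $\mu(q)\in[\frac12,2]$. It is $C^1$ in $q$ and tends to $1$ uniformly. Let
\[
F_0(\mu):=I(\mu)-\sigma_0\mu,\qquad F(\mu,q):=\Phi(\mu,q)-\sigma_0\mu=F_0(\mu)\pm\Gamma(\mu,q).
\]
By \eqref{var}, \eqref{M0} and \eqref{I}, the points $\mu(q)$ and $1$ minimize $F(\cdot,q)$ and $F_0$ respectively if $s>0$, and maximize them if $s<0$. Evaluating each function at the extremal point of the other, we see that
\[
f(q):=\pm\big(F(\mu(q),q)-F_0(1)\big)
\]
lies between $\Gamma(1,q)$ and $\Gamma(\mu(q),q)$. So $\eps\log f(q)=-2d(\xi)+o(1)$ by Lemma \ref{energy}. At a minimum point of $f$ over $K/\eps$ we therefore have $d(\xi)\to d_0$. By the choice of $K$ this point is interior, and $0=\nabla f(q)=\pm\nabla_q\Phi(\mu(q),q)$. By \eqref{var}, the pair $(\mu(q),q)$ solves \eqref{goal}. If $0$ is the only maximum point of $d$ in $K$, then $\xi\to0$.
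\end{proof}

\subsubsection{The critical case}
Here we minimize in both variables at once.

\begin{proof}[Proof of Theorem \ref{thI} for $p=1+\frac4N$]
Let $\delta:=\pm(2\sigma_0-\rho)>0$ be small, and define $\eps$ by $\delta=e^{-2d_0/\eps}$. Let $(\mu,q)$ minimize
\[
G(\mu,q):=\Gamma(\mu,q)+\tfrac12\delta\mu\qquad\text{over }[\tfrac12,2]\times K/\eps .
\]
For each fixed $t\in(1,2]$, Lemma \ref{energy} gives $\Gamma(t,0)=o(\delta)$. Hence $\min G\le(\frac12+o(1))\delta$. Both terms of $G$ are positive, so at the minimum point $\mu\le1+o(1)$ and $\Gamma\le\delta$. By Lemma \ref{energy}, the second inequality implies
\[
\sqrt\mu\,d(\xi)\ge d_0-o(1).
\]
Since $d(\xi)\le d_0$, we conclude that $\mu\to1$ and $d(\xi)\to d_0$. The minimum point is thus interior. As $I'\equiv\sigma_0$, \eqref{var} gives
\[
0=\partial_\mu G=\pm\tfrac12(M-\rho),\qquad0=\nabla_qG=\pm\nabla_q\Phi ,
\]
and \eqref{goal} follows. As before, $\xi\to0$ if $0$ is the only maximum point of $d$ in $K$.
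\end{proof}

\section{The Schr\"odinger equation}\label{secS}

In case (3) let $A=D^2V(0)$. The functions $\eps^{-2}V(\eps y)$ are bounded by $C|y|^2$ and converge pointwise to $\frac12Ay\cdot y$. We may therefore pass to the limit in their integrals against exponentially decaying functions.

\begin{proof}[Proof of Theorem \ref{thS}]
Test \eqref{proj} with $\partial_jW$. Since $\|w\|=\cO(\eps^4)$ and $J''(W)\partial_jW=\eps^2V(\eps y)\partial_jW=o(1)$, \eqref{orth} and \eqref{holder} give
\begin{align*}
a(\mu)c_j&=J'(W)\partial_jW+o(\eps^4)=\frac{\eps^4}2\int(Ay\cdot y)\,W\partial_jW+o(\eps^4)\\
&=-\eps^4\sigma_0\mu^s(Aq)_j+o(\eps^4).
\end{align*}
So $\hat c:=-a(\mu)c/(\eps^4\sigma_0\mu^s)$ converges uniformly to $Aq$. If $s\ne0$, take $\eps$ as in \eqref{epsnc}. Then, as functions of $(\mu,q)$,
\[
(M-2\sigma_0,\ \hat c)\to\big(2\sigma_0(\mu^s-1),\ Aq\big).
\]
If $s=0$, we have $\frac12\int(Ay\cdot y)W^2=\sigma_0Aq\cdot q+\beta\Delta V(0)\mu^{-1}$. Lemma \ref{mass} and \eqref{I} then give
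\[
M=2\sigma_0+\eps^4\int(Ay\cdot y)\,W\dot W+o(\eps^4)=2\sigma_0-\eps^4\beta\Delta V(0)\mu^{-2}+o(\eps^4).
\]
With $\eps^4:=(2\sigma_0-\rho)/(\beta\Delta V(0))>0$, we obtain
\[
\Big(\frac{M-\rho}{2\sigma_0-\rho},\ \hat c\Big)\to(1-\mu^{-2},\ Aq).
\]
Both limits have a non-degenerate zero at $(1,0)$, so (B) gives the required solution of \eqref{goal}.
\end{proof}

\begin{remark}\label{remm}
Let $s=0$. The constant of \cite[Theorem 3.4]{PPVV} is $\mathfrak m=\frac1{2N}\int_{\R^N}U\omega$, where $L\omega=|y|^2U$. As observed in \cite[Section 8]{GLS}, it can be computed from $L\dot U=-U$, which gives $\mathfrak m=-\frac1{2N}\int_{\R^N}|y|^2U\dot U=\beta/2>0$. At $\mu=1$ our formula for $M$ thus agrees with the expansion $2\sigma_0-2\eps^4\mathfrak m\Delta V(\xi_0)$ found in the proof of that theorem.
\end{remark}

\section{Appendix}

We prove Proposition \ref{red}. System \eqref{proj} reads $\mathcal F(u,c)=0$, where $\mathcal F$ and its linearization $\mathcal L$ are the following maps from $X\times\R^k$ to $X^*\times\R^k$:
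\begin{align*}
\mathcal F(u,c)&=\Big(J'(u)-\sum_ic_iZ_i,\ \Big(\int Z_iu\Big)_i\Big),\\
\mathcal L(h,c)&=\Big(J''(W)h-\sum_ic_iZ_i,\ \Big(\int Z_ih\Big)_i\Big).
\end{align*}

\emph{Step 1: $\mathcal L$ has a uniformly bounded inverse for small $\eps$.} The operator $\mathcal L$ is a compact perturbation of an isomorphism, so it is enough to bound it from below. Suppose that, along a sequence of parameters with $\eps_n\to0$, we have $\|h_n\|+|c_n|=1$ and $\mathcal L(h_n,c_n)\to0$. Use coordinates centred at $q_n$ and adapted to the frame $(\tau_i)$. The domains converge locally to $\Omega_0=\R^N_+$ in case (1), and to $\Omega_0=\R^N$ otherwise. Extend the $h_n$ to a bounded sequence in $H^1(\R^N)$. Along a subsequence, $\mu_n\to\mu$, $c_n\to c$, and $h_n\to h$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Testing with functions in $C_c^\infty(\R^N)$, we find
\[
(-\Delta+\mu-pU_\mu^{p-1})h=\sum_ic_iZ_i\ \text{ in }\Omega_0,\qquad\int_{\Omega_0}Z_ih=0,
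\]
with the Neumann condition in case (1). In that case we replace $h$ by the even extension of $h|_{\Omega_0}$, which solves the same equation in $\R^N$.

Testing with $\partial_jU_\mu$, $j\le k$, gives $c=0$. By (U2), and by evenness in case (1), $h$ is a combination of $\partial_1U_\mu,\dots,\partial_kU_\mu$. The constraints then force $h=0$. Hence $\int W^{p-1}h_n^2\to0$. Testing the first component of $\mathcal L(h_n,c_n)$ with $h_n$ now gives $\|h_n\|\to0$, a contradiction.

\emph{Step 2: existence.} By Step 1 and \eqref{holder}, there is $\delta_0>0$, independent of the parameters, such that $\mathcal T:=\mathrm{Id}-\mathcal L^{-1}\mathcal F$ satisfies $\|D\mathcal T\|\le\frac12$ on the convex set
\[
\mathcal B:=\{(u,c)\in X\times\R^k:\ \|u-W\|\le\delta_0\}.
\]
So $D\mathcal F$ has a uniformly bounded inverse on $\mathcal B$, and
\begin{equation}\label{lip}
\|x-\tilde x\|\le C\|\mathcal F(x)-\mathcal F(\tilde x)\|\qquad\text{for }x,\tilde x\in\mathcal B .
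\end{equation}
In case (2), let $\eta$ be the cut-off function defined in the proof of Lemma \ref{energy}; otherwise let $\eta\equiv1$. Then $\eta W$ and $\eta\dot W$ belong to $X$, and differ from $W$ and $\dot W$ by $o(1)$. By \eqref{orth} and \eqref{res}, $\mathcal F(\eta W,0)=o(1)$. Hence $\mathcal T$ is a contraction of the closed ball of radius $\delta_0/2$ about $(\eta W,0)$ into itself. Its fixed point $(u,c)$ solves \eqref{proj}. Inequality \eqref{lip} shows that it is the only zero of $\mathcal F$ in $\mathcal B$, that \eqref{apost} holds, and that $\|u-W\|=o(1)$.

\emph{Step 3: dependence on the parameters.} For fixed $\eps$, the map $\mathcal F$ is $C^1$ in $(u,c,\mu,q)$. By uniqueness and the implicit function theorem, $(u,c)$ is $C^1$ in $(\mu,q)$. Differentiating in $\mu$, we get
\[
D\mathcal F(u,c)(\partial_\mu u,\partial_\mu c)=(-u,0).
\]
On the other hand, $D\mathcal F(u,c)(\eta\dot W,0)=(-W,0)+o(1)$ by \eqref{holder}, \eqref{orth} and \eqref{res}. Subtracting and inverting $D\mathcal F(u,c)$ gives $\|\partial_\mu u-\dot W\|=o(1)$. \qed

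\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti and A. Malchiodi. \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}. Birkh\"auser, Basel, 2006.

\bibitem{CPY} D. Cao, S. Peng, and S. Yan. \emph{Singularly perturbed methods for nonlinear elliptic problems}. Cambridge University Press, 2021.

\bibitem{dPF} M. del Pino and P. Felmer. Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting. \emph{Indiana Univ. Math. J.}, 48:883--898, 1999.

\bibitem{FW} A. Floer and A. Weinstein. Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential. \emph{J. Funct. Anal.}, 69:397--408, 1986.

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg. Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. In \emph{Mathematical analysis and applications, Part A}, pages 369--402. Academic Press, 1981.

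\bibitem{GP} M. Grossi and A. Pistoia. On the effect of critical points of distance function in superlinear elliptic problems. \emph{Adv. Differential Equations}, 5:1397--1420, 2000.

\bibitem{GLS} Q. Guo, W. Li, and S. Song. Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints. arXiv:2611.21061, 2026.

\bibitem{HT} J. Hirata and K. Tanaka. Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches. \emph{Adv. Nonlinear Stud.}, 19:263--290, 2019.

\bibitem{HPTW} X. Huang, A. Pistoia, C. Troestler, and C. Wang. Normalized vector solutions of nonlinear Schr\"odinger systems. arXiv:2503.21940, 2025.

\bibitem{J} L. Jeanjean. Existence of solutions with prescribed norm for semilinear elliptic equations. \emph{Nonlinear Anal.}, 28:1633--1659, 1997.

\bibitem{K} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

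\bibitem{Li} Y. Y. Li. On a singularly perturbed equation with Neumann boundary condition. \emph{Comm. Partial Differential Equations}, 23:487--545, 1998.

\bibitem{LN} Y. Y. Li and L. Nirenberg. The Dirichlet problem for singularly perturbed elliptic equations. \emph{Comm. Pure Appl. Math.}, 51:1445--1490, 1998.

\bibitem{NT} W.-M. Ni and I. Takagi. Locating the peaks of least-energy solutions to a semilinear Neumann problem. \emph{Duke Math. J.}, 70:247--281, 1993.

\bibitem{NW} W.-M. Ni and J. Wei. On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems. \emph{Comm. Pure Appl. Math.}, 48:731--768, 1995.

\bibitem{NTV} B. Noris, H. Tavares, and G. Verzini. Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains. \emph{Anal. PDE}, 7:1807--1838, 2014.

\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, and G. Verzini. Normalized concentrating solutions to nonlinear elliptic problems. \emph{J. Differential Equations}, 275:882--919, 2021. Statements are numbered as in arXiv:1910.03961.

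\bibitem{W96} J. Wei. On the construction of single-peaked solutions to a singularly perturbed semilinear Dirichlet problem. \emph{J. Differential Equations}, 129:315--333, 1996.

\bibitem{W97} J. Wei. On the boundary spike layer solutions to a singularly perturbed Neumann problem. \emph{J. Differential Equations}, 134:104--133, 1997.

\bibitem{W98} J. Wei. On the interior spike layer solutions to a singularly perturbed Neumann problem. \emph{Tohoku Math. J.}, 50:159--178, 1998.

\bibitem{We} M. I. Weinstein. Modulational stability of ground states of nonlinear Schr\"odinger equations. \emph{SIAM J. Math. Anal.}, 16:472--491, 1985.

\bibitem{YTZ} S. Yu, C.-L. Tang, and Z. Zhang. On the location of mass concentration for attractive Bose--Einstein condensates with a ring-shaped potential in bounded domains. arXiv:2610.21994, 2026.

\end{thebibliography}

\end{document}
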